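# Measure, generic automorphisms and flat geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Zilber's trichotomy fails for measurable structures, in the sense of Macpherson and Steinhorn. There is a measurable structure of dimension one that is not one-based and interprets no infinite group. It is the fixed set of a generic automorphism of a flat strongly minimal set.

---

A measurable structure [MS] assigns to each definable set a dimension and a measure, which behave as if they came from counting points. This is a strong constraint on the geometry. A unimodular strongly minimal set is locally modular [H1], and it follows that a stable measurable structure is one-based (cf. [EM]). Pseudo-finite fields are measurable [CDM] and are not one-based.

The natural analogue of Zilber's trichotomy would say that fields are the only reason for this: a measurable structure of rank one is one-based, or else interprets an infinite field. One might hope at least for an infinite group. The usual counterexamples to trichotomy do not apply. The strongly minimal sets of [H2] are not unimodular, and various $\omega$-categorical supersimple versions of them were shown not to be measurable by Evans [Ev] and Marimon [Ma]. We show that the trichotomy nevertheless fails.

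**Theorem A.** *There is a measurable structure of dimension $1$ and $SU$-rank $1$ that is not one-based and interprets no infinite group.*

The idea is to retain only the points of a flat strongly minimal set that are fixed by a generic automorphism. A correspondence with $k$ conjugate branches has on average one fixed branch, whatever $k$ may be. This restores double counting, while every finite configuration of the original geometry survives.

The tools are known. The measure is the Chebotarev measure of [CDM]. It was put in a strongly minimal setting by Hrushovski [H3], and developed for generic automorphisms by Ryten and Tomašić [RT]. The closest earlier example is that of Elwes [El] (see also [EM]), who applied it to the fusion of two algebraically closed fields; that structure interprets fields. We construct the measure in full, in a form that does not assume elimination of imaginaries. What is added here is the application to a flat geometry, and the proof that no group appears among the imaginaries of the fixed set. I know of no earlier example with the properties in Theorem A.

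Two stronger questions are not settled here. Our structure is not $\omega$-categorical, so it does not answer the question of Elwes and Macpherson [EM] whether $\omega$-categorical measurable structures are one-based. Nor do we obtain it as a limit of finite structures.

## 1. Preliminaries

**Definition 1.1** ([MS]). An infinite structure $F$ is *measurable* if to each nonempty definable $X\subseteq F^n$ is assigned a pair $h(X)=(\dim X,\mu(X))\in\mathbb N\times\mathbb R^{>0}$, with $h(\emptyset)=(0,0)$, such that:

1. If $X$ is finite, then $h(X)=(0,|X|)$.
2. For each formula $\varphi(x,y)$, the function $b\mapsto h(\varphi(F,b))$ takes finitely many values, each on a $\emptyset$-definable set.
3. Let $f:X\to Y$ be a definable surjection. Let $Y_1,\dots,Y_s$ partition $Y$ into nonempty definable sets, with $h(Y_i)=(e_i,\nu_i)$ and $h(f^{-1}(b))=(d_i,\mu_i)$ for $b\in Y_i$. Put $c=\max_i(d_i+e_i)$. Then
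$$h(X)=\Big(c,\sum_{d_i+e_i=c}\mu_i\nu_i\Big).$$

In a strongly minimal theory, Morley rank is definable in families, and agrees with the dimension given by algebraic closure. We write $\operatorname{rk}$ for both. The theory has the *definable multiplicity property* (DMP) if, whenever $\varphi(x,b)$ has rank $d$ and Morley degree $1$, the same is true of $\varphi(x,b')$ for all $b'$ satisfying some formula of $\operatorname{tp}(b)$.

Until §5, $T$ is a strongly minimal theory with the DMP. We assume that $T$ eliminates quantifiers, and that the elements of a model $M_0$ are named by constants. Every algebraically closed set is then a model, so types over such sets are stationary. Also $T$ weakly eliminates imaginaries (cf. [P]). The symbols $\operatorname{acl}$, $\operatorname{tp}$, $\operatorname{rk}$ and $S_n(A)$ always refer to $T$.

**Adding an automorphism.** Since $T$ has the DMP, the theory of models of $T$ with an automorphism has a model companion $TA$ ([CP]; cf. [HH]). Let $(\mathbb U,\sigma)$ be a universal domain for $TA$. A *base* is a small algebraically closed $A\subseteq\mathbb U$ with $\sigma(A)=A$. Write $\langle X\rangle$ for the smallest base containing $X$. We use the following from [CP, §3].

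**Fact 1.2.**

(a) Let $A$ be a base, $B\supseteq A$ a small model of $T$, and $\tau$ an automorphism of $B$ extending $\sigma|A$. Then $(B,\tau)$ embeds into $(\mathbb U,\sigma)$ over $A$.

(b) An isomorphism between bases that commutes with $\sigma$ is elementary for $TA$. The algebraic closure of $X$ in $TA$ is $\langle X\rangle$.

(c) $TA$ is simple. Sets $X,Y$ are independent over $Z$ in $TA$ if and only if $\langle XZ\rangle$, $\langle YZ\rangle$ are independent over $\langle Z\rangle$ in $T$.

Let
$$F=\{a\in\mathbb U:\sigma(a)=a\}.$$
We view $F$ as a structure, with a relation for each subset of $F^n$ that is $\emptyset$-definable in $(\mathbb U,\sigma)$.

**Lemma 1.3.** *Let $\varphi(x,y)$ be a formula of $TA$. There are $k,N\in\mathbb N$ and a formula $\theta(x,u,z,z')$ of $T$, having at most $N$ solutions $(z,z')$ for any value of $(x,u)$, such that for $a\in F^n$, $b$ from $\mathbb U$, and $c=(\sigma^i b)_{|i|\le k}$,*
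$$\varphi(a,b)\iff\exists z\ \theta(a,c,z,\sigma z).$$

*Proof.* Call formulas of the shape on the right *special*. They are closed under conjunction. They are also closed under disjunction: pad unused coordinates of $z,z'$ with a constant.

Suppose $(a',b')$ satisfies every special formula true of $(a,b)$, where $a,a'\in F^n$. For a finite tuple $z$ from $\langle ab\rangle$, the pair $(z,\sigma z)$ is algebraic over $a$ and finitely many $\sigma^ib$. By compactness there is a map $f:\langle ab\rangle\to\mathbb U$ such that, for every such $z$,
$$\operatorname{tp}\big(a,(\sigma^ib)_i,z,\sigma z\big)=\operatorname{tp}\big(a',(\sigma^ib')_i,fz,\sigma fz\big).$$
Thus $f$ is an embedding that commutes with $\sigma$ and takes $ab$ to $a'b'$. Its image is $\langle a'b'\rangle$. By 1.2(b), $ab$ and $a'b'$ have the same type in $TA$. A second use of compactness shows that $\varphi$ is equivalent, for $x\in F^n$, to a finite disjunction of special formulas. ∎

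## 2. The measure

In this section and the next, definable subsets of $F^n$ may use any parameters from $(\mathbb U,\sigma)$.

Let $A$ be a base and $p\in S_n(A)$. Choose $a\models p$ in some model of $T$, and put
$$A_p=\operatorname{acl}(Aa),\qquad G_p=\operatorname{Aut}(A_p/Aa),$$
$$\Sigma_p=\{\tau\in\operatorname{Aut}(A_p):\ \tau|A=\sigma|A,\ \tau a=a\}.$$
The group $G_p$ is profinite. The set $\Sigma_p$ is nonempty exactly when $\sigma p=p$, and it is then both a left and a right coset of $G_p$. Haar measure gives a probability measure $\lambda_p$ on $\Sigma_p$, invariant under $G_p$ on both sides. If $\Sigma_p=\emptyset$, put $\lambda_p=0$.

Let $X\subseteq F^n$ be definable over $A$. For $\tau\in\Sigma_p$, embed $(A_p,\tau)$ into $(\mathbb U,\sigma)$ over $A$. By 1.2(b), whether the image of $a$ lies in $X$ does not depend on the embedding. Let $X(p)$ be the set of those $\tau$ for which it does.

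By Lemma 1.3, membership in $X(p)$ depends only on the restriction of $\tau$ to a fixed finite set. Hence $X(p)$ is clopen, and has positive measure if nonempty. It is nonempty if and only if $p$ is realized in $X$.

For $X\ne\emptyset$ define
$$\dim X=\max\{\operatorname{rk}(a/A):a\in X\}.$$
By compactness:

> $(*)$ If $\dim X\le d$, then $X$ is contained in a $T$-definable set over $A$ of rank at most $d$.

So when $\dim X\le d$, the sum
$$\mu_d(X)=\sum_{p\in S_n(A),\ \operatorname{rk}p=d}\lambda_p(X(p))$$
has only finitely many nonzero terms. It is positive if and only if $\dim X=d$. It is additive on disjoint sets of dimension at most $d$. We take $\dim\emptyset\le d$ for every $d$, with $\mu_d(\emptyset)=0$. For nonempty $X$, put
$$h(X)=(\dim X,\ \mu_{\dim X}(X)).$$

**Lemma 2.1.** *$h(X)$ does not depend on the choice of $A$. If $X$ is finite, then $h(X)=(0,|X|)$.*

*Proof.* Let $A\subseteq A'$ be bases, with $X$ defined over $A$. Let $p'$ be the non-forking extension to $A'$ of $p\in S_n(A)$. By stationarity, $p'$ is $\sigma$-invariant if and only if $p$ is.

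Inside $A'_{p'}$, the sets $A_p$ and $A'$ are independent over the model $A$. Thus any element of $G_p$, together with the identity on $A'$, is an elementary map. So restriction $G_{p'}\to G_p$ is surjective, and restriction $\Sigma_{p'}\to\Sigma_p$ carries $\lambda_{p'}$ to $\lambda_p$. The preimage of $X(p)$ is $X(p')$. Therefore
$$\lambda_{p'}(X(p'))=\lambda_p(X(p)).$$

Rank cannot increase on passing to $A'$, so the two dimensions agree. A type over $A'$ of rank $\dim X$ that is realized in $X$ does not fork over $A$. So the two measures agree as well.

If $X$ is finite, choose $A$ containing its coordinates. Each point of $X$ then contributes one type, with trivial $G_p$. ∎

**Lemma 2.2.** *Let $X\subseteq F^n\times F^m$ be definable and nonempty, with projection $Y\subseteq F^m$. Suppose $h(Y)=(e,\nu)$, and $h(X_b)=(d,\mu)$ for all $b\in Y$. Then $h(X)=(d+e,\mu\nu)$.*

*Proof.* Work over a base $A$ defining $X$. For $(a,b)\in X$, the set $\operatorname{acl}(Ab)$ is a base, since $\sigma b=b$. Hence
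$$\operatorname{rk}(ab/A)=\operatorname{rk}(a/Ab)+\operatorname{rk}(b/A)\le d+e,$$
with equality only if $\operatorname{rk}(b/A)=e$. It suffices to show $\mu_{d+e}(X)=\mu\nu$.

Fix a $\sigma$-invariant $q\in S_m(A)$ of rank $e$. Let $b\models q$ and $B=A_q=\operatorname{acl}(Ab)$. For $\tau\in\Sigma_q$ we may regard $(B,\tau)$ as a base, by 1.2(a). For $p\in S_n(B)$, let $f(\tau,p)$ be the number $\lambda_p(X_b(p))$ computed over this base. It vanishes unless $\tau p=p$, and for $g\in G_q$ we have
$$f(g\tau g^{-1},gp)=f(\tau,p).\tag{1}$$

Let $r(x,y)\in S_{n+m}(A)$ extend $q$ and have rank $d+e$. Let $\Omega_r$ be the set of extensions of $r(x,b)$ to $B$. This is a finite set of types of rank $d$, on which $G_q$ acts transitively. Take $a$ with $(a,b)\models r$, and put $p_0=\operatorname{tp}(a/B)$.

Restriction $G_r\to G_q$ has kernel $G_{p_0}$. Its image is the stabilizer of $p_0$, which has index $|\Omega_r|$. Likewise, restriction maps $\Sigma_r$ onto $\{\tau\in\Sigma_q:\tau p_0=p_0\}$, and the fiber over $\tau$ is the set $\Sigma_{p_0}$ for the base $(B,\tau)$. Integrating first along the fibers, and then using (1),
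$$\lambda_r(X(r))=|\Omega_r|\int_{\Sigma_q}f(\tau,p_0)\,d\lambda_q(\tau)=\int_{\Sigma_q}\sum_{p\in\Omega_r}f(\tau,p)\,d\lambda_q(\tau).$$
If $\Sigma_r$ is empty, all three terms are zero.

Each type of rank $d$ over $B$ belongs to exactly one $\Omega_r$. Summing over $r$, the integrand becomes $\mu_d(X_b)$, computed over $(B,\tau)$. This equals $\mu$ if $\tau\in Y(q)$, and $0$ otherwise. So the types $r$ extending $q$ contribute $\mu\,\lambda_q(Y(q))$ in all. Summing over $q$ gives $\mu\nu$. ∎

## 3. Definability

We reduce the computation of $\mu_d$ to counting certain components of sets definable in $T$.

Let $W_c$ be a $T$-definable family of sets of triples of tuples $(x,z,z')$, with $z,z'$ of equal length. Assume that each $W_c$ has rank at most $d$, and that its projection to $x$ has finite fibers. For a base $A$ containing $c$, put
$$\nu(W_c)=\sum_{\operatorname{rk}p=d}\ \int_{\Sigma_p}\big|\{z:(a,z,\tau z)\in W_c\}\big|\,d\lambda_p(\tau),$$
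where $a$ is the realization of $p$ used to define $A_p$. Every $z$ counted here lies in $A_p$.

**Lemma 3.1.** *The function $c\mapsto\nu(W_c)$ is independent of the bases chosen. It takes finitely many values, each on a set $\emptyset$-definable in $TA$.*

*Proof.* Let $w(x,z,z')$ be a complete type over $A$ of rank $d$, concentrating on $W_c$. Let $w_1$ and $w_2$ be its restrictions to $(x,z)$ and to $(x,z')$, regarded as types in the same variables. Call $w$ *balanced* if $\sigma w_1=w_2$. Let $m(w)$ be the number of ways to extend a given realization of $w_1$ to a realization of $w$.

**Claim.** $\nu(W_c)$ is the sum of $m(w)$ over the balanced types $w$.

Let $p$ be the restriction of $w$ to $x$. It has rank $d$, and it is $\sigma$-invariant if $w$ is balanced. Suppose $\Sigma_p\ne\emptyset$, and let $z_1,\dots,z_t$ be the realizations of $w_1(a,z)$. Any $\tau\in\Sigma_p$ maps them bijectively to the realizations of $(\sigma w_1)(a,z)$. The group $G_p$ permutes the latter transitively, so $\tau z_i$ is uniformly distributed among them.

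The probability that $(a,z_i,\tau z_i)\models w$ is therefore $m(w)/t$ if $w$ is balanced, and $0$ otherwise. Summing over $i$ and over $w$ proves the Claim.

Now, for a given $c$, choose a parameter $e$ and pairwise disjoint subsets $\omega_1(x,z,z',e),\dots,\omega_s(x,z,z',e)$ of $W_c$, definable in $T$, such that:

- each $\omega_i$ has rank $d$ and degree $1$;
- the rest of $W_c$ has rank less than $d$;
- the nonempty fibers of $\omega_i$ over $(x,z)$ all have the same size $m_i$.

By the DMP, some formula $\chi(c,e)$ of $T$ holds of this pair and implies all these conditions. By compactness, finitely many such systems $(\chi,\omega_i,m_i)$ suffice for all $c$.

Assume $\chi(c,e)$, and let $A$ contain $c$. The types of rank $d$ on $W_c$ over $A$ are stationary, and correspond bijectively to those over $\langle Ae\rangle$. This correspondence preserves $m(w)$ and the property of being balanced. Thus the sum in the Claim does not depend on $A$, and we may assume $e\in A$.

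The types in question are now the generic types $w^i$ of the $\omega_i$, and $m(w^i)=m_i$. The two sets of pairs $(x,z)$ defined by
$$\exists v\ \omega_i(x,z,v,\sigma e)\qquad\text{and}\qquad\exists v\ \omega_i(x,v,z,e)$$
have rank $d$ and degree $1$. Their generic types are $\sigma w^i_1$ and $w^i_2$. So $w^i$ is balanced exactly when their intersection has rank $d$. This is a first-order condition on $(e,\sigma e)$. Quantifying over $e$ proves the lemma. ∎

**Lemma 3.2.** *Let $X_b\subseteq F^n$ be a family definable in $TA$, and let $d\le n$. Then $D_d=\{b:\dim X_b\le d\}$ is $\emptyset$-definable. On $D_d$, the function $b\mapsto\mu_d(X_b)$ takes finitely many values, each on a $\emptyset$-definable set.*

*Proof.* We use descending induction on $d$. The set $D_n$ contains every parameter. Suppose $D_d$ is definable. By $(*)$ and compactness, there is a $T$-definable family $V_e$, all of whose members have rank at most $d$, such that for every $b\in D_d$ some $V_e$ contains $X_b$.

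Take $\theta$, $N$ and $c$ as in Lemma 1.3. For $1\le j\le N$, let $W^j_{c,e}$ be the set of tuples
$$(x;\ z_1,\dots,z_j;\ z'_1,\dots,z'_j)$$
such that $x\in V_e$, the $z_i$ are distinct, and $\theta(x,c,z_i,z'_i)$ holds for each $i$. Lemma 3.1 applies to these families.

For $\tau\in\Sigma_p$, put $Z(\tau)=\{z:\theta(a,c,z,\tau z)\}$. Then $|Z(\tau)|\le N$, and $\tau\in X_b(p)$ if and only if $Z(\tau)\ne\emptyset$. The indicator function of this event is
$$\sum_{j=1}^N(-1)^{j+1}\binom{|Z(\tau)|}{j}.$$
Hence, whenever $X_b\subseteq V_e$,
$$\mu_d(X_b)=\sum_{j=1}^N\frac{(-1)^{j+1}}{j!}\,\nu(W^j_{c,e}).$$
By Lemma 3.1, $\mu_d(X_b)$ is a definable function of $b\in D_d$ with finitely many values. If $d>0$, then $D_{d-1}=\{b\in D_d:\mu_d(X_b)=0\}$ is definable, and the induction continues. ∎

**Proposition 3.3.** *$F$ is measurable, of dimension $1$.*

*Proof.* The generic type of $T$ over $M_0$ is realized in $F$, by 1.2(a). So $F$ is infinite and $\dim F=1$. Conditions (1) and (2) of Definition 1.1 are Lemmas 2.1 and 3.2.

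Applying Lemma 2.2 to the two projections of the graph of a definable bijection shows that $h$ is invariant under such bijections. For (3), replace $f^{-1}(Y_i)$ by the graph of $f$ on that set. Lemma 2.2 gives
$$h(f^{-1}(Y_i))=(d_i+e_i,\ \mu_i\nu_i).$$
Now use the additivity of $\mu_c$. ∎

## 4. Imaginaries of the fixed set

To exclude interpretable groups we must account for all imaginaries of $F$. For a general stable theory, a generic automorphism can create new ones. They arise from finite internal covers, or equivalently from definable groupoids. We use the following from [H4, §§3–4]; the strongly minimal case goes back to [CP].

**Fact 4.1.** Let $T'$ be stable, with elimination of quantifiers and of imaginaries, and suppose $T'A$ exists. If every algebraically closed set is a model of $T'$, then finite internal covers split over every such set, and $T'A$ eliminates imaginaries.

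This applies to $T^{eq}$. By weak elimination of imaginaries, an algebraically closed subset of $\mathbb U^{eq}$ is the definable closure of its real part, and that part is a model.

So each $e\in F^{eq}$ is interdefinable, in $(\mathbb U,\sigma)$, with an imaginary $\hat e$ of $T$. The map $\sigma$ is an automorphism of $(\mathbb U,\sigma)$ that fixes $F$ pointwise. Hence $\sigma\hat e=\hat e$. For $C\subseteq F^{eq}$ write $\hat C=\{\hat e:e\in C\}$.

**Lemma 4.2.** *Let $a,b$ be tuples from $F^{eq}$, and let $C\subseteq F^{eq}$ be small.*

1. *$a$ is algebraic over $C$ in $F$ if and only if $\hat a\in\operatorname{acl}^{eq}(\hat C)$.*
2. *$a$ and $b$ are independent over $C$ in $F$ if and only if $\hat a$ and $\hat b$ are independent over $\hat C$ in $T$.*

*In particular, $F$ is supersimple of $SU$-rank $1$.*

*Proof.* The language of $F$ contains all the induced relations. Two tuples from $F^{eq}$ therefore have the same type in $F$ exactly when they have the same type in $(\mathbb U,\sigma)$. So the two structures agree about algebraicity, indiscernibility and dividing for such tuples.

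Each $\hat e$ is interalgebraic in $T$ with a real tuple, and is fixed by $\sigma$. Thus the base generated by a set of such elements is the real part of its algebraic closure in $T$. Both statements now follow from 1.2(b) and (c). A nonalgebraic element of $F$ forks only by becoming algebraic, which gives the rank. ∎

Supersimple theories eliminate hyperimaginaries [BPW]. Thus $F$ is one-based if and only if any two tuples are independent over the intersection of their algebraic closures in $F^{eq}$.

**Proposition 4.3.** *If $T$ is not one-based, then neither is $F$.*

*Proof.* Choose real tuples $a,b$ that are dependent in $T$ over
$$D=\operatorname{acl}^{eq}(a)\cap\operatorname{acl}^{eq}(b).$$
Apply 1.2(a) to $\operatorname{acl}(ab)$ with the identity automorphism, over $M_0$. This allows us to take $a,b$ in $F$.

Let $C$ be the intersection of the algebraic closures of $a$ and $b$ in $F^{eq}$. By Lemma 4.2(1), $\hat C\subseteq D$. If $a,b$ were independent over $C$ in $F$, they would be independent over $\hat C$ in $T$. Since $\hat C\subseteq D\subseteq\operatorname{acl}^{eq}(b)$, they would then be independent over $D$, a contradiction. ∎

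**Proposition 4.4.** *If $F$ interprets an infinite group, then so does $T$.*

*Proof.* Let $G$ be an infinite group interpretable over a finite set $C$, and let $n=SU(G)$. Then $0<n<\omega$. Choose $g_1,g_2,g_3\in G$ of rank $n$, independent over $C$. Put
$$u_0=1,\quad u_1=g_1,\quad u_2=g_1g_2,\quad u_3=g_1g_2g_3.$$
Attach the element $u_i^{-1}u_j$ to the edge $i<j$ of the complete graph on $\{0,1,2,3\}$.

In a triangle, each edge is definable from the other two over $C$. Three edges that do not form a triangle form a spanning tree, so they are interdefinable with $(g_1,g_2,g_3)$ over $C$. By additivity of rank, they are independent over $C$, each of rank $n$.

By Lemma 4.2, the codes of these six elements are nonalgebraic over $\hat C$ in $T$, and satisfy there the same relations of algebraicity and independence. They form a group configuration. The group configuration theorem for stable theories [P, Chapter 5] yields an infinite type-definable group in $T^{eq}$. As $T$ is totally transcendental, this group is definable. ∎

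## 5. A flat geometry

We recall the theory $T_H$ of [H2]; see also [Z]. Its language has one ternary relation, viewed as a set of three-element subsets, called *edges*. For a set $N$ and a finite set $C$, put
$$\delta(C/N)=|C\setminus N|-\big|\{\text{edges contained in }N\cup C\text{ but not in }N\}\big|.$$

**Fact 5.1** ([H2]). There is a strongly minimal theory $T_H$ in this language with the following properties. Here $N$ is a model, inside a universal domain.

(a) For a finite tuple $a$, $\operatorname{rk}(a/N)$ is the minimum of $\delta(C/N)$ over finite $C$ with $a\subseteq N\cup C$.

(b) If $\delta(C/N)=\operatorname{rk}(C/N)$, then the type of an enumeration of $C$ over $N$ is determined by its quantifier-free type over $N$.

(c) $T_H$ is not one-based, and interprets no infinite group.

The next lemma is presumably familiar. We include the proof, since the construction depends on it.

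**Lemma 5.2.** *$T_H$ has the DMP.*

*Proof.* Let $\varphi(x,b)$ have rank $d$ and degree $1$. Let $N$ be a model containing $b$, and let $a$ realize the generic type of $\varphi(x,b)$ over $N$. By 5.1(a), choose a finite $C$, disjoint from $N$, with $a\subseteq N\cup C$ and $\delta(C/N)=d$.

Let $B\subseteq N$ be finite, containing $a\cap N$ and every point of $N$ that lies on an edge of $N\cup C$ meeting $C$. Then $\delta(C/B)=d$. Since $N$ is algebraically closed, every nonempty $C_0\subseteq C$ satisfies
$$\delta(C_0/B)=\delta(C_0/N)\ge\operatorname{rk}(C_0/N)\ge1.\tag{2}$$

Take variables $u$ for $C$ and $v$ for $B$. Let $\omega(u,v)$ say that all these variables are distinct, and that every edge of $B\cup C$ meeting $C$ is present.

**Claim.** For any model $N'$ and any $B'$ from $N'$, the formula $\omega(u,B')$ has rank at most $d$, and has at most one completion of rank $d$ over $N'$.

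Let $C'$ be a solution. Let $C_0\subseteq C$ correspond to the coordinates of $C'$ that lie in $N'$. The prescribed edges that meet $C\setminus C_0$ give distinct edges of $N'\cup C'$, none contained in $N'$. Therefore
$$\operatorname{rk}(C'/N')\le\delta(C'/N')\le\delta(C/B\cup C_0)=d-\delta(C_0/B).$$
By (2), the rank is less than $d$ unless $C_0=\emptyset$. If the rank equals $d$, equality holds throughout. Then $C'$ is disjoint from $N'$, and the only edges of $N'\cup C'$ meeting $C'$ are the prescribed ones. By 5.1(b), $\operatorname{tp}(C'/N')$ is determined. This proves the Claim.

Let $\pi(x,v)$ be the projection of $\omega(u,v)$ to the coordinates that enumerate $a$. By the Claim, each $\pi(x,B')$ has rank at most $d$, and has degree $1$ if its rank is $d$. The tuple $a$ satisfies $\pi(x,B)$. So $\pi(x,B)$ and $\varphi(x,b)$ have the same generic type, and differ by a set of rank less than $d$.

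Thus $b$ satisfies the following first-order condition on $y$: for some $v$, the set $\pi(x,v)$ has rank $d$ and differs from $\varphi(x,y)$ by a set of smaller rank. This condition implies that $\varphi(x,y)$ has rank $d$ and degree $1$. ∎

**Proof of Theorem A.** Let $T$ be obtained from $T_H$ by naming the elements of a model and Morleyizing. This preserves the DMP and both assertions of 5.1(c). Let $F$ be the fixed set of a generic automorphism.

By Proposition 3.3, $F$ is measurable of dimension $1$. By Lemma 4.2 it has $SU$-rank $1$. By Proposition 4.3 it is not one-based. By Proposition 4.4 it interprets no infinite group, and in particular no infinite field. ∎

**Remark 5.3.** By 1.2(a), every finite subset of the geometry of $T$ has a copy in $F$. A strongly minimal geometry that is not locally modular is not locally finite, by Zilber's theorem (cf. [P]). So for some $n$, the closure of $n$ points of $F$ can contain arbitrarily many points of the geometry. This construction therefore cannot supply a locally finite example, as the question of [EM] would require.

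**Problem 5.4.** Is there a one-dimensional asymptotic class of finite structures, in the sense of [MS], with an ultraproduct that is not one-based and interprets no infinite field? By Theorem A, a negative answer would have to use more about finite structures than the axioms of Definition 1.1.
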